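\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Geometric Partial Matching via Greedy Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be sets of at most $n$ points in the plane, and let a pair $(a,b)$ cost $\|a-b\|_p^q$. The geometric partial matching problem is to choose $k$ disjoint pairs of least total cost. Agarwal, Chang, and Xiao solved it exactly in $O((n+k^2)\polylog n)$ time, and within a factor of $1+\eps$ in $O((n+k^{3/2})\polylog n\cdot\log\eps^{-1})$ time.

We give short proofs of both bounds, using the same closest-pair data structure. The main observation is that $O(\log k)$ greedy matchings identify $O(k\log k)$ points that contain an optimal solution. On these points the problem can be handled as an ordinary perfect matching problem.
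\end{abstract}

\section{Introduction}

Let $A$ and $B$ be two sets of at most $n$ points in the plane, and fix positive integers $p$ and $q$. The \emph{cost} of an edge $(a,b)\in A\times B$ is $c(a,b)=\|a-b\|_p^q$. A \emph{$k$-matching} is a set $M$ of $k$ edges with no common endpoints, and $c(M)$ is the total cost of its edges. Given $k\le\min\{|A|,|B|\}$, the \emph{geometric partial matching problem} is to find a $k$-matching of minimum cost; we denote this cost by $\OPT$. We assume that $k\ge2$, since $k=1$ asks for a closest pair.

\paragraph{Related work.}
Geometric implementations of the Hungarian algorithm find each augmenting path in $O(n\polylog n)$ time by closest-pair queries \cite{Vai89,AES99,KMRSS20}. For perfect matchings, Sharathkumar and Agarwal~\cite{SA12} used cost scaling to obtain a $(1+\eps)$-approximation in $O(n^{3/2}\polylog n\cdot\log\eps^{-1})$ time. Recent papers treat partial matchings on the line~\cite{ACC26} and matchings with penalties~\cite{OPS26}.

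The bounds that we reprove are due to Agarwal, Chang, and Xiao~\cite{ACX19}. Their algorithms keep all the points, and therefore have to make each search much faster than a scan of the input. The exact algorithm does this by rewinding its data structure between searches and updating potentials lazily. The approximation algorithm also implements the blocking-flow method of Goldberg et~al.~\cite{GHKT17}, with separate data structures for three kinds of paths through implicitly represented nodes.

The closest precedent we know for our pruning step is a theorem of Asinowski, Keszegh, and Miltzow~\cite{AKM16}: if $k$ applicants rank a set of houses, then all Pareto optimal matchings together use at most $k(\ln k+1)$ houses. We use an exchange argument similar to theirs. Their proof is a counting argument, whereas we need to find the small set quickly and without knowing which $k$ points of $A$ are matched.

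\paragraph{The data structure.}
A \emph{bichromatic closest pair} (BCP) structure stores two point sets $P$ and $Q$ with real weights $\omega$. An \emph{operation} inserts a point, deletes a point, or reports a pair $(a,b)\in P\times Q$ that minimizes $c(a,b)+\omega(a)+\omega(b)$. Kaplan et~al.~\cite{KMRSS20}, using a reduction of Eppstein~\cite{Epp95}, support each operation in $O(\polylog n)$ amortized expected time in the algebraic model of computation. They require that the functions $x\mapsto c(x,b)+\omega(b)$ have constant description complexity and lower envelopes of linear complexity.

This structure is our only black box. It is applied in~\cite{ACX19} for all $p$ and $q$, and we take it over in exactly that form. The envelope condition is classical when $q=1$, when $p=q=2$, and when all weights are zero. In the remaining cases it is verified neither in~\cite{ACX19} nor here, and the running times of both papers depend on it equally. Our correctness proofs and operation counts hold unconditionally for all $p$ and $q$. All other work in our algorithms takes $O(\log n)$ time per operation.

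\paragraph{Our results.}
We prove the two partial matching theorems of~\cite{ACX19}. In Section~\ref{sec:prune} we discard all but $O(k\log k)$ points. After that, a search may scan the whole instance and build its data structure from scratch. Section~\ref{sec:exact} then obtains the first theorem from the plain Hungarian algorithm.

\begin{theorem}\label{thm:exact}
A minimum-cost $k$-matching between $A$ and $B$ can be found with $O(n\log k+k^2\log^2k)$ BCP operations, and hence in $O((n+k^2)\polylog n)$ time.
\end{theorem}

In Section~\ref{sec:approx} we precede the same searches by an auction~\cite{Ber88}. This combination is due to Orlin and Ahuja~\cite{OA92}; we include a full analysis. It needs no flow network, blocking flows, or implicit nodes.

\begin{theorem}\label{thm:approx}
For any $0<\eps\le1/2$, a $k$-matching between $A$ and $B$ of cost at most $(1+\eps)\OPT$ can be found with $O(n\log k+(k\log k)^{3/2}\log(k/\eps))$ BCP operations, and hence in $O((n+k^{3/2})\polylog n\cdot\log\eps^{-1})$ time.
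\end{theorem}

Pruning costs a few factors of $\log k$, which the stated running times absorb.

The remaining theorem of~\cite{ACX19} concerns a different problem, transportation between $r$ sources and $n\ge r$ sinks, and we do not give a new proof of it. We only note that its $O(\min\{n^2,rn^{3/2}\}\polylog n)$ bound follows from two earlier algorithms. For $r\le\sqrt n$, use the $O(r^2n\log^2n)$ algorithm of Tokuyama and Nakano~\cite{TN92}, which applies whenever $n>r\log r$. For $r>\sqrt n$, use the $O(n^2\polylog n)$ algorithm of~\cite{AFPVX17}.

\section{Pruning the point sets using greedy matchings}
\label{sec:prune}

In this section we shrink $A$ and $B$ to $O(k\log k)$ points each without changing $\OPT$. The argument works for arbitrary edge costs.

A \emph{greedy $k$-matching} is built by adding, $k$ times, a cheapest edge whose endpoints are both still unmatched. This takes $O(n)$ BCP operations with zero weights: insert all the points, and then repeatedly report a closest pair and delete it.

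\paragraph{The pruning procedure.}
Let $h=\lfloor\log_2k\rfloor+1$. If $|B|\le hk$, set $B'=B$. Otherwise start with $B'=\emptyset$ and perform $h$ rounds. In round $i$, compute a greedy $k$-matching $G_i$ between $A$ and $B\setminus B'$, and add its $k$ endpoints in $B$ to $B'$. Every round uses the whole of $A$. In either case $k\le|B'|\le hk$.

\begin{lemma}\label{lem:prune}
Some minimum-cost $k$-matching between $A$ and $B$ is contained in $A\times B'$.
\end{lemma}

\begin{proof}
We may assume that $|B|>hk$. The \emph{rank} of a point of $B$ is the round in which it joins $B'$, or $h+1$ if it never does. Among the minimum-cost $k$-matchings, let $M$ minimize the total rank of its endpoints in $B$. Let $M_i$ consist of the edges of $M$ whose endpoint in $B$ has rank greater than $i$. We show that $|M_i|\le|M_{i-1}|/2$ for $1\le i\le h$. It follows that $|M_h|\le k/2^h<1$, which proves the lemma.

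Fix $i$. Call an edge of $G_i$ a \emph{hit} if its endpoint in $B$ is matched by $M$, and a \emph{miss} otherwise. There are exactly $|M_{i-1}|-|M_i|$ hits, so it suffices to find $|M_i|$ of them. We use the following exchange property.
\begin{itemize}
\item[$(*)$] Let $(a,b)\in M_i$, and let $(a',b')$ be a miss such that no earlier edge of $G_i$ contains $a$. Then $a'\ne a$, and $a'$ is matched by $M$.
\end{itemize}
Indeed, $b$ is available throughout round $i$, so the greedy rule gives $c(a',b')\le c(a,b)$. If $a'=a$, or if $a'$ is not matched by $M$, then replacing $(a,b)$ by $(a',b')$ in $M$ gives a $k$-matching of no larger cost and smaller total rank. This contradicts the choice of $M$.

Let $A_i$ be the set of endpoints of $M_i$ in $A$. By $(*)$, every edge of $G_i$ with an endpoint in $A_i$ is a hit. If $G_i$ matches all of $A_i$, we have found $|M_i|$ hits. Otherwise some $a\in A_i$ stays unmatched during the entire round, and $(*)$ applies to every miss. Each miss then uses one of the $k-|M_i|$ points of $A\setminus A_i$ that are matched by $M$. Since $G_i$ has $k$ edges, again at least $|M_i|$ of them are hits.
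\end{proof}

We now run the procedure on $A$ and $B'$ with the roles of the two sides exchanged. In total, $O(n\log k)$ operations produce sets $A'\subseteq A$ and $B'\subseteq B$, each of size at most $hk$, between which the cheapest $k$-matching still costs $\OPT$.

\section{Exact partial matching using Hungarian search}
\label{sec:exact}

In this section we turn the pruned instance into a perfect matching problem and prove Theorem~\ref{thm:exact}. The techniques are standard \cite{Kuh55,Vai89}. We state the Hungarian search with an error parameter so that it can be reused in Section~\ref{sec:approx}.

\paragraph{From partial to perfect matching.}
Let $L$ consist of $A'$ and $|B'|-k$ \emph{dummy} nodes, and let $R$ consist of $B'$ and $|A'|-k$ dummy nodes. Both sets have size
\[
m=|A'|+|B'|-k=O(k\log k).
\]
Give cost $0$ to every edge of $L\times R$ with at least one dummy endpoint. A $k$-matching between $A'$ and $B'$ extends to a perfect matching between $L$ and $R$ at no extra cost. Conversely, a perfect matching has at least $k$ edges in $A'\times B'$, and keeping any $k$ of them does not increase its cost. So the cheapest perfect matching costs $\OPT$, and it suffices to find or approximate it.

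The BCP structure extends to subsets $P\subseteq L$ and $Q\subseteq R$. An optimal pair is either an optimal pair of real points, or a lightest dummy of one set together with a lightest node of the other. Four heaps maintain the latter candidates.

\paragraph{Potentials.}
A \emph{potential} is any function $\pi\colon R\to\mathbb R$. We always extend it to $L$ by
\[
\pi(u)=\min_{v\in R}\bigl(c(u,v)+\pi(v)\bigr).
\]
Thus the \emph{reduced cost} $c_\pi(u,v)=c(u,v)-\pi(u)+\pi(v)$ is nonnegative, and every $u\in L$ has an edge of reduced cost zero. If $Q=R$ is stored with weights $\pi$, we can find such an edge, and the value $\pi(u)$, by inserting $u$ into an empty $P$, querying, and deleting $u$.

For $\theta\ge0$, call a matching \emph{$\theta$-tight} for $\pi$ if all its edges have reduced cost at most $\theta$. Let
\[
D(\pi)=\sum_{u\in L}\pi(u)-\sum_{v\in R}\pi(v).
\]
Every perfect matching $M$ satisfies $c(M)=D(\pi)+\sum_{(u,v)\in M}c_\pi(u,v)$. Hence $D(\pi)\le\OPT$ for every $\pi$. If $M$ is perfect and $\theta$-tight for $\pi$, then
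\begin{equation}\label{eq:gap}
\OPT\le c(M)\le D(\pi)+m\theta\le\OPT+m\theta.
\end{equation}

\begin{lemma}[Hungarian search]\label{lem:search}
Let $M$ be $\theta$-tight for $\pi$, with $|M|<m$. With $O(m)$ operations we can find a potential $\pi'$ and a matching of size $|M|+1$ that is $\theta$-tight for $\pi'$.
\end{lemma}

\begin{proof}
Form a directed graph with an arc $u\to v$ of length $c_\pi(u,v)$ for each $(u,v)\in L\times R$, and an arc $v\to u$ of length $0$ for each $(u,v)\in M$. Let $d$ be the distance from the set of unmatched nodes of $L$. All distances are finite. A matched node $u\in L$ can be entered only from its partner $v$, so $d(u)=d(v)$.

Set $\pi'(v)=\pi(v)-d(v)$ for $v\in R$. For every edge $(u,v)$ we have $d(v)\le d(u)+c_\pi(u,v)$, that is, $c(u,v)+\pi'(v)\ge\pi(u)-d(u)$. Minimizing over $v$ gives $\pi'(u)\ge\pi(u)-d(u)$, and therefore
\[
c_{\pi'}(u,v)\le c_\pi(u,v)+d(u)-d(v).
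\]
The right side is at most $\theta$ on the edges of $M$, and it is zero when $u\to v$ lies on a shortest path. A simple shortest path to an unmatched node of $R$ is an augmenting path for $M$. Augmenting along it gives the required matching.

To find the distances and the path, compute $\pi(u)$ for all $u\in L$ and run Dijkstra's algorithm. Let $P$ hold the settled nodes $u\in L$, with weights $d(u)-\pi(u)$, and let $Q$ hold the unsettled nodes $v\in R$, with weights $\pi(v)$. Initially $P$ is the set of unmatched nodes of $L$, and $Q=R$. One query returns the pair minimizing $d(u)+c_\pi(u,v)$, which gives the next node $v$, its distance, and its predecessor. Delete $v$ from $Q$, and insert its partner, if any, into $P$. After $m$ such steps all nodes are settled.
\end{proof}

\paragraph{Putting it together.}
Start with $M=\emptyset$ and with $\pi=0$ on $R$, and apply Lemma~\ref{lem:search} $m$ times with $\theta=0$. By~\eqref{eq:gap}, the resulting perfect matching is optimal. Including the pruning, we have used $O(n\log k+m^2)$ operations. This proves Theorem~\ref{thm:exact}.

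\section{Approximate partial matching through auctions}
\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}. We first describe the scaling algorithm (Section~\ref{sec:scaling}), and then carry out a single scale by an auction (Section~\ref{sec:auction}).

\subsection{The scaling algorithm}
\label{sec:scaling}

\paragraph{Estimating $\OPT$.}
One greedy matching determines the range of scales. Reingold and Tarjan~\cite{RT81} gave a sharp analysis of the greedy algorithm for metric perfect matching; a crude bound for $k$-matchings is enough here.

\begin{lemma}\label{lem:greedy}
The cost $\Gamma$ of a greedy $k$-matching between $A$ and $B$ satisfies $\OPT\le\Gamma\le k^{2q}\,\OPT$.
\end{lemma}

\begin{proof}
Write $\ell(\cdot)$ for total $L_p$-length. Let $M$ be an optimal $k$-matching, let $F_j$ consist of the first $j$ greedy edges, and put $S_j=\ell(F_j)+\ell(M)$. For $j<k$, the symmetric difference of $F_j$ and $M$ contains $k-j$ disjoint augmenting paths for $F_j$. One of them has length at most $S_j/(k-j)$. Its ends are a point of $A$ and a point of $B$, both unmatched by $F_j$. By the triangle inequality, the next greedy edge also has length at most $S_j/(k-j)$. Hence
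\[
S_k\le S_0\prod_{j=0}^{k-1}\frac{k-j+1}{k-j}=(k+1)\,\ell(M).
\]
Each edge of $M$ has length at most $\OPT^{1/q}$, so $\ell(F_k)\le k\,\ell(M)\le k^2\,\OPT^{1/q}$. Finally, $\Gamma\le\ell(F_k)^q$.
\end{proof}

\paragraph{Overview of the algorithm.}
A \emph{scale} with parameter $\theta$ is one application of the following lemma, which we prove in the next subsection.

\begin{lemma}\label{lem:scale}
Let $\theta>0$, and let $\pi_0$ be a potential with $\OPT\le D(\pi_0)+2m\theta$. With $O(m^{3/2})$ operations we can find a potential $\pi$ and a perfect matching that is $\theta$-tight for $\pi$.
\end{lemma}

If $\Gamma=0$, we return the greedy matching. Otherwise we start with $\theta=\Gamma/m$ and with $\pi_0=0$ on $R$. Costs are nonnegative, so $D(\pi_0)\ge0$ and the hypothesis of the lemma holds. By~\eqref{eq:gap}, the potential produced by one scale satisfies the hypothesis for $\theta/2$. We therefore halve $\theta$ and repeat, stopping after the first scale with $m\theta\le\eps\Gamma/k^{2q}$. By~\eqref{eq:gap} and Lemma~\ref{lem:greedy}, the last matching costs at most $(1+\eps)\OPT$.

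There are $O(\log(k/\eps))$ scales, so the algorithm uses $O(n\log k+m^{3/2}\log(k/\eps))$ operations, as claimed in Theorem~\ref{thm:approx}.

\subsection{Implementation of one scale}
\label{sec:auction}

We prove Lemma~\ref{lem:scale} by running an auction that leaves at most $3\sqrt m$ nodes of $L$ unmatched. Hungarian searches then match the rest.

\paragraph{The auction.}
Let $t=\lceil\sqrt m\,\rceil$, and start with $M=\emptyset$ and $\pi=\pi_0$. While some $u\in L$ is neither matched nor retired, find $v\in R$ with $c_\pi(u,v)=0$ and do one of the following.
\begin{itemize}
\item If $v$ has already received $t$ bids, then $u$ \emph{retires}.
\item Otherwise $u$ \emph{bids} for $v$: remove from $M$ the edge at $v$, if there is one, add $(u,v)$ to $M$, and raise $\pi(v)$ by $\theta$.
\end{itemize}
There are at most $mt$ bids and at most $m$ retirements. Each takes $O(1)$ operations, because we store $\pi$ only on $R$. The auction thus uses $O(m^{3/2})$ operations.

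Potentials never decrease on $R$, and hence they never decrease on $L$. Just after a bid, the new edge $(u,v)$ has reduced cost at most $\theta$, and $\pi(v)$ does not change again while this edge is in $M$. So $M$ is always $\theta$-tight for $\pi$.

\paragraph{Counting the retired nodes.}
Let $\delta=\pi-\pi_0\ge0$ be the increase in potential on $L\cup R$. At all times, every edge $(u,v)$ satisfies
\[
\delta(u)-\delta(v)=c_{\pi_0}(u,v)-c_\pi(u,v)\ge-c_\pi(u,v).
\]
Consequently, when the auction ends:
\begin{enumerate}
\item Every edge $(u,v)\in M$ has $\delta(u)-\delta(v)\ge-\theta$.
\item Every retired node $u$ has $\delta(u)\ge t\theta$. Indeed, at retirement it had an edge of reduced cost zero to a node $v$ with $\delta(v)=t\theta$, and $\delta(u)$ has not decreased since.
\item Every unmatched node $v\in R$ has $\delta(v)=0$, because it never received a bid.
\end{enumerate}
The unmatched nodes of $L$ are exactly the retired ones; let $z$ be their number. Since $D(\pi)\le\OPT\le D(\pi_0)+2m\theta$, we obtain
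\[
2m\theta\ \ge\ D(\pi)-D(\pi_0)\ =\ \sum_{u\in L}\delta(u)-\sum_{v\in R}\delta(v)\ \ge\ zt\theta-m\theta.
\]
Thus $z\le3m/t\le3\sqrt m$. Applying Lemma~\ref{lem:search} $z$ times yields a $\theta$-tight perfect matching with $O(m^{3/2})$ further operations. This proves Lemma~\ref{lem:scale}, and with it Theorem~\ref{thm:approx}.

\end{document}
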